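# Unimodal maps with prescribed invariant density and exactly prescribed autocorrelation

Claude

*Autonomous unpublished manuscript*

## Abstract

The inverse Frobenius-Perron problem for unimodal maps is studied with the autocorrelation function as a second constraint. For every invariant density, every autocorrelation function with a lower semicontinuous power spectrum is shown to be reproduced, with no error at all but finitely many lags, by a fully chaotic unimodal map. All lags are reproduced if the spectrum has a sufficiently high white background, whose level depends only on the density. Peaks of any height and arbitrarily slow decay are allowed. For suitable densities the background may be Lorentzian. In the first statement neither the exceptional lags nor the semicontinuity can be dropped. The results are applied to the beta densities.

## I. Introduction

A chaotic map of an interval is the simplest deterministic model of an irregular signal. The statistics most often measured for such a signal are its distribution and its autocorrelation, so one would like to know which pairs of these a simple map can produce. Finding a map with a given invariant density is known as the inverse Frobenius-Perron problem (IFPP). Pingel, Schmelcher and Diakonos [1] parametrized its unimodal solutions by a function $h_f$ which pairs the two preimages of a point. They proposed using this function to prescribe the autocorrelation as well.

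The problem for the density alone has since been treated in any dimension [2] and surveyed [3]. Less is known about the combined problem. Skew tent maps have uniform density and exponential autocorrelation [4]. Piecewise linear Markov maps and related families allow features of the spectrum to be selected [5,6], but a subsequent conjugation to the desired density changes the autocorrelation. For unimodal maps the closest work is ref. [7], where $h_f$ is optimized by a Monte Carlo method to approximate five correlation values. We know of no published theorem that gives a unimodal map with an arbitrary density and infinitely many prescribed correlation values.

Here we prove three such statements, valid for every density on $[0,1]$ that is positive almost everywhere.

1. There is an $\eta>0$ such that every normalized power spectrum bounded below by $1-\eta$ belongs to a unimodal map with this density. If the spectrum is lower semicontinuous, the map can be chosen exact, and hence mixing.
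2. Without any smallness assumption, every autocorrelation function with a lower semicontinuous spectrum agrees from some lag on with that of an exact unimodal map with this density.
3. For small autocorrelations with $\sum n|c(n)|<\infty$, the map can be chosen with continuously differentiable branches in the coordinate in which the density is uniform.

The maps in the first two statements have Lipschitz branches in that coordinate. This is weaker than the piecewise differentiability asked for in ref. [1].

The plan is as follows. Section II parametrizes the unimodal solutions by a conditional mean. Section III constructs the maps from a self-consistent random walk on preimages. Section IV establishes their ergodic properties and smoothness. Section V computes their autocorrelations, proves the statements above and their limits, and treats the beta densities. Section VI concludes.

## II. Unimodal solutions of the IFPP with given conditional mean

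Let $\rho$ be a probability density on $[0,1]$, positive almost everywhere, with mean $m$ and variance $\sigma^2$. Put
$$\mu(x)=\int_0^x\rho,\qquad \varphi(u)=\mu^{-1}(u)-m .$$
The function $\varphi$ is continuous and strictly increasing, with $\int_0^1\varphi=0$ and $\varphi(1)-\varphi(0)=1$.

All unimodal maps below are complete: they are continuous, increase strictly from $0$ to $1$ and then decrease strictly to $0$. For such a map $f$ let $T=\mu\circ f\circ\mu^{-1}$, and let $\ell,r$ be the left and right inverse branches of $T$. The density $\rho$ is invariant under $f$ precisely when $T$ preserves Lebesgue measure, that is, when
$$r(y)=\ell(y)+1-y. \tag{1}$$
This is the solution of ref. [1], with $h_f=\mu^{-1}\circ r\circ\ell^{-1}\circ\mu$. We always understand $r$ to be given by eq. (1).

Any Lipschitz $\ell$ with $\ell(0)=0$ and $0<\ell'<1$ almost everywhere defines a solution. We call it *expanding* if $\ell'$ is bounded away from $0$ and $1$. Then $T$ is Lipschitz, uniformly expanding and topologically conjugate to the tent map. A map is *exact* if its tail $\sigma$-algebra is trivial.

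The autocovariance and the autocorrelation are
$$C(n)=\int_0^1\varphi(u)\,\varphi(T^{|n|}u)\,du,\qquad c_f(n)=\frac{C(n)}{\sigma^2}=\int e^{in\xi}\,d\nu(\xi).$$
The spectral measure $\nu$ is a symmetric probability measure on the circle. If $d\nu=S\,d\xi/2\pi$, we call $S$ the power spectrum. It is even and its average $\langle S\rangle$ is $1$. The sequence $\lambda^{|n|}$ has the Lorentzian spectrum
$$P_\lambda(\xi)=\frac{1-\lambda^2}{1-2\lambda\cos\xi+\lambda^2},$$
and $P_0=1$ is white noise.

The Frobenius-Perron operator of $T$ sends $\varphi$ to
$$\psi=\ell'\,\varphi(\ell)+(1-\ell')\,\varphi(r), \tag{2}$$
the conditional mean of $\varphi$ over the two preimages. Integration gives
$$J(\ell(y),y)=\int_y^1\psi,\qquad\text{where}\quad J(x,y)=\int_x^{x+1-y}\varphi. \tag{3}$$

Conversely, $\psi$ determines $\ell$. Extend $\varphi$ to the real line with slope one outside $[0,1]$. For $y<1$ the function $J$ is $C^1$, has $\partial_xJ>0$, and $J(\cdot,y)$ maps $\mathbb R$ onto $\mathbb R$. So for every bounded $\psi$ of mean zero, eq. (3) has a unique solution $\ell=\ell[\psi]$ on $[0,1)$. It is locally Lipschitz, $\ell(0)=0$, and almost everywhere
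$$\ell'=\frac{\varphi(r)-\psi}{D},\qquad D=\varphi(r)-\varphi(\ell). \tag{4}$$

Call $\lambda\in(-1,1)$ *admissible* for $\rho$ if $\ell_*=\ell[\lambda\varphi]$ satisfies
$$\varphi(\ell_*(y))<\lambda\varphi(y)<\varphi(r_*(y)),\qquad 0\le y<1. \tag{5}$$
Then $g_*=\ell_*'$ is continuous on $[0,1)$ with values in $(0,1)$. Thus $\ell_*$ solves the IFPP, and its autocorrelation is $\lambda^{|n|}$. The idea of fixing a two-branch map by one eigenfunction was used in ref. [8].

Let $d(y)>0$ be the amount by which the mean of $\varphi$ over $[y,1]$ exceeds $\varphi(y)$. By eq. (3), the mean of $\varphi$ over $[\ell_*,r_*]$ is $\lambda\varphi(y)+\lambda d(y)$. This gives three admissible cases.

- **$\lambda=0$, for every density.** A strictly increasing function with mean zero on an interval changes sign there. This pairing of points is the two-point decomposition of a centred distribution known from Skorokhod embedding, see [9].
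- **$|\lambda|<\inf\rho/\sup\rho$.** The mean over $[\ell_*,r_*]$ differs from both endpoint values by at least $(1-y)/(2\sup\rho)$, while $d(y)\le(1-y)/(2\inf\rho)$. For the uniform density this covers all $|\lambda|<1$.
- **$0\le\lambda<1$, for nondecreasing $\rho$.** Here $J(0,y)\le0\le\lambda J(y,y)\le J(y,y)$, so $0\le\ell_*\le y$. Since $\varphi$ is concave on $[0,1]$, its mean over $[\ell_*,r_*]$ exceeds $\varphi(\ell_*)$ by at least $d(y)$. This mean is also less than $\varphi(r_*)$, and (5) follows.

From now on $\rho$ and an admissible $\lambda$ are fixed.

## III. A class of maps obtained from a self-consistent backward process

Read backwards in time, an orbit is a random walk which chooses between two preimages [10]. We shall bias these choices by an auxiliary random signal and take as our map the one determined by the averaged probabilities.

There are two obstacles. The preimages depend on the map that is being constructed. Also, they merge at the maximum, where no bias can influence the next value. We deal with both by letting the walker carry a second variable $q$, which fixes the conditional mean of the next value and is chosen one step ahead. A similar use of a promised expectation as a state variable is familiar from contract theory [11].

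### (a) The reference map and its neighbours

The function $r_*$ decreases to a limit less than one. Fix $y_0<1$ with $r_*(y_0)<y_0$. For $y_1\in((1+y_0)/2,1)$, to be chosen below, put
$$g_0(y)=g_*(\min(y,y_1)),\qquad \ell_0(y)=\int_0^yg_0 .$$
By eq. (4), $g_0$ is continuous, of bounded variation, and bounded away from $0$ and $1$.

Write the conditional mean (2) of $\ell_0$ as $\psi_0=\lambda\varphi+e$. The function $e$ is continuous and of bounded variation, has mean zero, and vanishes on $[0,y_1]$. For $y\ge y_1$ both $\psi_0(y)$ and $\lambda\varphi(y)$ lie between $\varphi(\ell_*(y_1))$ and $\varphi(r_*(y_1))$. Hence
$$\varepsilon:=\sup|e|\longrightarrow0\qquad\text{as } y_1\to1 .$$

Now consider $\ell=\ell[\psi_0+p]$ for a measurable $p$ with
$$|p|\le\kappa,\qquad p=0\ \text{ on }(y_0,1],\qquad \int_0^1p=0. \tag{6}$$
For $y\ge y_0$ we have $\ell=\ell_0$. For $y\le y_0$, the value $J(\ell(y),y)$ differs from $J(\ell_*(y),y)$ by at most $\kappa$. Thus $\ell\to\ell_*$ on $[0,y_0]$ as $\kappa\to0$, uniformly in $y$, $p$ and $y_1$. By (5) we can fix $\kappa,\gamma>0$, independent of $p$ and $y_1$, such that
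$$D(u)\ge\gamma,\qquad g(u,q):=\frac{\varphi(r(u))-\psi_0(u)-q}{D(u)}\in[\gamma,1-\gamma] \tag{7}$$
for all $u\le y_0$ and $|q|\le\kappa$.

For $u\ge y_0$ put $g(u,0)=g_0(u)$. Then $g$ is continuous on the compact set
$$\Sigma=\big([0,y_0]\times[-\kappa,\kappa]\big)\cup\big([y_0,1]\times\{0\}\big).$$
It takes values in $[\gamma_1,1-\gamma_1]$ for some $\gamma_1>0$ which depends on $y_1$ but not on $p$. Eq. (4) reads
$$\ell'(u)=g(u,p(u)). \tag{8}$$
Every $p$ obeying (6) therefore gives an expanding solution of the IFPP.

It remains to fix the small constants. With $D_*=\varphi(r_*)-\varphi(\ell_*)$, let
$$B_0=\int_{y_0}^{(1+y_0)/2}(1-u)\,g_*(1-g_*)D_*\,du,\qquad A_0=\frac{3\delta+\varepsilon}{\gamma},\qquad b_0=\frac{\delta+\varepsilon+A_0}{B_0}.$$
The positive numbers $\kappa,\gamma,B_0$ do not depend on $y_1$. So we may choose $y_1$ close to $1$ and $0<\delta<(1-|\lambda|)/2$ such that
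$$\frac{\varepsilon+A_0}{\gamma}+b_0\le\min\Big(\kappa,\frac\gamma2\Big). \tag{9}$$
All these constants depend only on $\rho$ and $\lambda$.

### (b) One backward step

The construction has three inputs:

- a stationary signal $W=(W_n)_{n\in\mathbb Z}$ of mean zero with $|W_n|\le\delta$;
- real numbers $a_2,a_3,\dots$ with $\sum|a_k|\le\delta$ and $\sum k|a_k|<\infty$;
- a real number $\tau$ with $|\tau|\le\delta$.

We regard $W$ as a point of $\Omega=[-\delta,\delta]^{\mathbb Z}$, with shift $(\theta W)_n=W_{n+1}$.

Let $\mathcal K$ be the set of probability laws $\Pi$ of $(u,q,W)\in\Sigma\times\Omega$ under which $u$ is uniform, $W$ has the given law and $\mathbb Eq=0$. This set is nonempty, convex and weakly compact. For $\Pi\in\mathcal K$ the function $p(y)=\mathbb E_\Pi[q\mid u=y]$ obeys (6). It therefore determines $\ell,r,T$ and $g$.

Fix a continuous nonincreasing function $\chi_0$ equal to $1$ on $[0,r_*(y_0)]$ and to $0$ on $[y_0,1]$. At the point $(u,q,W)$ abbreviate $\ell=\ell(u)$, $r=r(u)$, $g=g(u,q)$ and $\chi=\chi_0(r(u))$. Put
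$$z=W_2-\lambda W_1+\sum_{k\ge2}a_k\,\varphi(T^{k-2}u),\qquad A=\frac{z-(1-g)\,e(r)}{g+(1-g)\chi}.$$
The denominator is at least $\gamma$, since $g\ge\gamma$ for $u\le y_0$ and $\chi=1$ for $u\ge y_0$. As $|z|\le3\delta$, we get $|A|\le A_0$.

One step replaces $W$ by $\theta W$ and $(u,q)$ by
$$(u',q')=\begin{cases}\big(\ell,\ A-b(1-u)(1-g)\chi\big)&\text{with probability } g,\\[2pt] \big(r,\ \chi A+b(1-u)g\chi\big)&\text{with probability } 1-g.\end{cases}\tag{10}$$
The constant $b$ is determined below. Note that $\ell(u)\le r(1)\le r_*(y_0)<y_0$, so $e(\ell)=0$. Denoting the average over the two choices by a bar, we find
$$\overline{\varphi(u')}=\lambda\varphi(u)+e(u)+q,\qquad \overline{e(u')+q'}=z, \tag{11}$$
$$\overline{(e(u')+q')\,\varphi(u')}=I+bB, \tag{12}$$
where
$$I=(1-g)e(r)\varphi(r)+A\big[g\varphi(\ell)+(1-g)\chi\varphi(r)\big],\qquad B=(1-u)g(1-g)\chi D.$$

Here $|I|\le\varepsilon+A_0$ and $B\ge0$. Restricting to $y_0<u<(1+y_0)/2$ gives $\mathbb E_\Pi B\ge B_0$. We set
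$$b=\frac{\tau-\mathbb E_\Pi I}{\mathbb E_\Pi B},\qquad\text{so that}\quad |b|\le b_0. \tag{13}$$
By (9), $|q'|\le A_0+b_0\le\kappa$. Also $q'=0$ whenever $u'\ge y_0$. The step therefore stays in $\Sigma$.

For $u\le y_0$ we have $|\partial g/\partial q|\le1/\gamma$ and $|\partial A/\partial g|\le(\varepsilon+A_0)/\gamma$. With (9) this gives, on either branch and for any fixed $|z|\le3\delta$,
$$\Big|\frac{\partial q'}{\partial q}\Big|\le\frac12. \tag{14}$$

### (c) Self-consistency

Let $\Pi'$ be the law obtained from $\Pi$ by one step. We first check that $\Pi'\in\mathcal K$.

The probability $g$ is affine in $q$. Given $u$, the left branch is therefore taken with probability $g(u,p(u))$, which is $\ell'(u)$ by eq. (8). For bounded $F$ it follows that
$$\mathbb EF(u')=\int_0^1\big[\ell'F(\ell)+(1-\ell')F(r)\big]\,du=\int_0^1F .$$
Thus $u'$ is uniform. The signal $\theta W$ has the law of $W$. Finally, eq. (11) gives $\mathbb Eq'=\mathbb Ez-\int e=0$, because $W$ is centred and $T$ preserves Lebesgue measure.

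Next we check that $\Pi\mapsto\Pi'$ is weakly continuous. The number
$$\int_y^1p=\mathbb E_\Pi\big[q\,1_{\{u\ge y\}}\big]$$
depends continuously on $\Pi\in\mathcal K$, since $\Pi(u=y)=0$. It is $\kappa$-Lipschitz in $y$, so the dependence is continuous in the supremum norm. By eq. (3) on $[0,y_0]$, and because $\ell=\ell_0$ elsewhere, the same holds for $\ell$ and $r$. It holds for $T$, whose Lipschitz constant is at most $1/\gamma_1$. It then holds in turn for $g,\chi,z,A,b$ and the two values of $q'$. These are all continuous functions on the compact space $\Sigma\times\Omega$, and weak continuity follows.

The Schauder-Tychonoff theorem says that a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. We fix such a $\Pi$, its map $T$, and $f=\mu^{-1}\circ T\circ\mu$.

With $\Pi$ fixed, (10) is an ordinary Markov kernel with stationary law $\Pi$. Let $(u_n,q_n,\theta^nW)$, $n\in\mathbb Z$, be the stationary chain. Let $\mathcal F_n$ be generated by its states up to time $n$. Note that $\mathcal F_n$ contains the whole signal $W$.

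Put $X_n=\varphi(u_n)$. Each $u_n$ is uniform and $u_n=T(u_{n+1})$, so
$$\mathbb E\,X_0X_n=C(n).$$
Thus the random chain has exactly the autocovariance of the deterministic map $f$. Eqs. (11)–(13) become
$$\mathbb E\big[X_n-\lambda X_{n-1}\mid\mathcal F_{n-2}\big]=W_n-\lambda W_{n-1}+\sum_{k\ge2}a_kX_{n-k}, \tag{15}$$
$$C(1)-\lambda C(0)=\tau. \tag{16}$$

## IV. Dynamical and analytical properties of the maps

### (a) Loss of memory

We show that, for a fixed realization of the signal, the chain forgets its initial state. The argument is a coupling of the kind used for chains with complete connections [12].

Start one copy of the chain at $(u_0,q_0)\in\Sigma$. Start a second at $(\tilde u_0,\tilde q_0)\in\Sigma$ and force it to take the same branches as the first. There is a bounded nondecreasing function $V$, independent of the signal, such that with $v_n=|V(u_n)-V(\tilde u_n)|$,
$$\begin{aligned}|g_n-\tilde g_n|&\le\gamma^{-1}|q_n-\tilde q_n|+v_n,\\ |q_{n+1}-\tilde q_{n+1}|&\le\tfrac12|q_n-\tilde q_n|+v_n+\gamma^{-1}|z_n-\tilde z_n|,\\ |z_n-\tilde z_n|&\le\sum_{j=0}^n|a_{j+2}|\,v_{n-j}+\sum_{j>n}|a_{j+2}|.\end{aligned}\tag{17}$$

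To see this, take two states with $u\le\tilde u$ and pass through $(u,\tilde q)$, which lies in $\Sigma$. The change of $q$ is controlled by (7) and (14). The value $q'$ is affine in $z$ with slope at most $1/\gamma$. At fixed $q$ and $z$, the functions $g$ and $q'$ are built from
$$u,\quad\varphi,\quad\varphi\circ\ell,\quad\varphi\circ r,\quad g_0,\quad\chi_0\circ r,\quad e\circ r$$
by sums, products and quotients with denominators at least $\gamma$. Each of these has bounded variation. We take for $V(u)$ a large multiple of the sum of their variations on $[0,u]$. The last line of (17) uses $T^ju_n=u_{n-j}$ for $j\le n$.

Each word of $n$ branch choices has probability at most $(1-\gamma_1)^n$. For different words, the intervals between $u_n$ and $\tilde u_n$ lie in different intervals of monotonicity of $T^n$. Therefore
$$\mathbb Ev_n\le(1-\gamma_1)^n\,\big(V(1)-V(0)\big).$$
Since $\sum k|a_k|<\infty$, the inequalities (17), read from last to first, now give
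$$\mathbb E|g_n-\tilde g_n|\le\zeta_n,\qquad \sum_n\zeta_n<\infty.$$
The numbers $\zeta_n$ do not depend on the signal or on the initial states.

Now let both copies run freely. At each step they use a common uniform random number, and each goes left when that number is below its own $g$. Let $N$ be the first step at which they choose different branches.

The probability that both follow a given word is the product of the smaller of their two branch probabilities at each step. At each step the logarithms of these two probabilities differ by at most $|g_n-\tilde g_n|/\gamma_1$. Comparing with the forced pair and using Jensen's inequality, we obtain
$$\mathbb P(N=n)\le\zeta_n,\qquad \mathbb P(N=\infty)\ge\mathbb E\,e^{-\sum|g_n-\tilde g_n|/\gamma_1}\ge e^{-\sum\zeta_n/\gamma_1}=:\omega>0.$$

Let $\Delta_n$ be the supremum, over signals and initial states, of the probability of a disagreement at some step $\ge n$. This sequence is nonincreasing. Restarting after the first disagreement gives, for $n>k$,
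$$\Delta_n\le\sum_{j\ge k}\zeta_j+(1-\omega)\Delta_{n-k}.$$
Letting first $n$ and then $k$ tend to infinity shows that $\Delta_n\to0$.

With probability at least $1-\Delta_n$, we have $|u_{n+j}-\tilde u_{n+j}|\le(1-\gamma_1)^j$ for all $j\ge0$. For continuous $F$, let $G_n(W)$ be the expectation of $F(u_n)$ when the chain starts at $(0,0)$. It depends only on $W_1,\dots,W_{n+1}$. For the stationary chain and every $k$ we conclude that
$$\big|\mathbb E[F(u_{k+n})\mid\mathcal F_k]-G_n(\theta^kW)\big|\le\epsilon_n(F),\qquad\epsilon_n(F)\to0. \tag{18}$$

### (b) Ergodicity, mixing and exactness

Let $H$ be measurable with $|H|\le1$, and put $\hat H=\mathbb E[H(u_0)\mid W]$. By (18), for $k\ge0$,
$$\Big|\int_0^1F\cdot H\circ T^{k+n}\,du-\mathbb E\big[\hat H\,G_n(\theta^kW)\big]\Big|\le\epsilon_n(F). \tag{19}$$
Also $\mathbb E\hat H=\int H$ and $|\mathbb EG_n-\int F|\le\epsilon_n(F)$. Letting $k\to\infty$ and then $n\to\infty$ shows that $T$ is mixing if $W$ is mixing. With Cesàro means, $T$ is ergodic if $W$ is ergodic.

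Suppose that $W$ has a trivial remote past, meaning that $\bigcap_k\sigma(W_j:j\le k)$ is trivial. The variable $\hat H$ depends only on the $W_j$ with $j\le1$. For continuous $H$ this follows from (18) with $k=-n$, and for general $H$ by approximation in $L^1$. Hence
$$\big|\mathbb E[\hat H\,G_n(\theta^kW)]-\mathbb E\hat H\,\mathbb EG_n\big|\le\mathbb E\,\Big|\mathbb E[G_n\mid W_j,\ j\le1-k]-\mathbb EG_n\Big|.$$
The right side tends to zero as $k\to\infty$, by the reverse martingale theorem.

So $\int F\cdot H\circ T^k\to\int F\int H$ uniformly in $|H|\le1$. By approximation this holds for every $F\in L^1$. For a tail set $E$ we can write $1_E=H_k\circ T^k$ for all $k$, and taking $F=1_E$ gives $|E|=|E|^2$. Therefore *$f$ is exact whenever $W$ has a trivial remote past*. This includes $W=0$.

### (c) Smoothness in the absence of a signal

Let $W=0$, and consider the complete metric space of continuous functions on $[0,1]$ whose graph lies in $\Sigma$. The two branches of (10) carry such a graph to a continuous graph over $[0,\ell(1)]$ and one over $[r(1),1]$. The pieces join, because at $u=1$ both values of $q'$ equal $A$.

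By (14) this graph transform is a contraction. Let $p_*$ be its fixed point. Along the stationary chain,
$$|q_{n+1}-p_*(u_{n+1})|\le\tfrac12|q_n-p_*(u_n)|,$$
so $q_n=p_*(u_n)$ almost surely. Thus $p=p_*$ almost everywhere, and eq. (8) shows that $\ell\in C^1[0,1]$.

If $\rho$ is continuous and positive on $(0,1)$, then $h_f$ is $C^1$ with $h_f'<0$ on $(0,x_{\max}]$, where $x_{\max}$ is the position of the maximum. Such a map belongs to the class considered in ref. [1].

## V. Autocorrelations and power spectra

### (a) Spectra with a background

Let $R$ be the autocovariance of $W$. Choose $a_k=0$ and $\tau=R(1)-\lambda R(0)$. This is allowed since $|\tau|\le2\delta^2\le\delta$.

By (15), the bounded variables $M_n=\mathbb E[X_n\mid W]-W_n$ satisfy $M_n=\lambda M_{n-1}$ for all $n\in\mathbb Z$. They therefore vanish. Multiplying (15) by $X_0$ gives, for $n\ge2$,
$$C(n)-\lambda C(n-1)=R(n)-\lambda R(n-1).$$
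Eq. (16) is the same relation for $n=1$. Consequently
$$C(n)=R(n)+\big(\sigma^2-R(0)\big)\lambda^{|n|}\qquad\text{for all }n. \tag{20}$$

Put
$$\eta=\min\Big(\frac14,\ \frac{\delta^2}{4\sigma^2}\Big).$$
Let $\nu$ be a symmetric probability measure with $\nu\ge(1-\eta)P_\lambda\,d\xi/2\pi$, and write
$$\nu=(1-2\eta)P_\lambda\frac{d\xi}{2\pi}+2\eta\,\nu_1 .$$
Then $\nu_1$ is a symmetric probability measure. By (20), it suffices to find a signal with variance $2\eta\sigma^2$ and spectral measure $\nu_1$. We take
$$W_n=2\sigma\sqrt\eta\,\cos\vartheta_n,$$
which is bounded by $\delta$. The choice $\vartheta_n=\vartheta_0+n\xi$, with $\vartheta_0$ uniform and $\xi$ independent with law $\nu_1$, works for every $\nu$.

That signal need not be ergodic. Suppose now that $\nu$ has a lower semicontinuous density $S$, with the value $+\infty$ allowed. Replacing $S$ by $\max(S,(1-\eta)P_\lambda)$ changes it only on a null set. We may then assume that $\nu_1$ has a strictly positive lower semicontinuous density $S_1$. Such a function has an expansion
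$$S_1(\xi)=\sum_j\pi_jP_{t_j}(\xi-\xi_j),\qquad \pi_j>0,\quad\sum_j\pi_j=1,\quad0<t_j<1. \tag{21}$$

Expansions of this kind are studied in ref. [13], and the case we need is elementary. The function $S_1$ is a countable sum of strictly positive continuous functions. For each such function $G$, a Riemann sum for a Poisson integral of $3G/4$ gives a finite positive combination of kernels lying strictly between $G/2$ and $G$. We subtract it and repeat with the remainder.

Following the random-frequency models of ref. [14], define a Markov chain $(j_n,\vartheta_n)$. With probability $t_j$ it keeps $j$ and adds $\xi_j$ to the phase. Otherwise it draws a new index $i$ with probability proportional to $\pi_i(1-t_i)$, together with an independent uniform phase.

The product of $(\pi_j)$ with the uniform law is stationary for this chain, and
$$2\,\mathbb E[\cos\vartheta_0\cos\vartheta_n]=\sum_j\pi_jt_j^{|n|}\cos n\xi_j .$$
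Since $S_1$ is even, these are its Fourier coefficients.

The index chain is irreducible, aperiodic and positive recurrent. After the first redraw the phase is uniform given the indices. Hence the chain converges to equilibrium in total variation from every state, and its remote past is trivial. Section IV(b) now gives our first result.

> **Theorem 1.** Let $\rho$ be any probability density on $[0,1]$ that is positive almost everywhere, and let $\lambda$ be $0$ or any other admissible value. There is $\eta=\eta(\rho,\lambda)>0$ such that every symmetric probability measure $\nu\ge(1-\eta)P_\lambda\,d\xi/2\pi$ is the spectral measure of an expanding unimodal map with invariant density $\rho$. If $\nu$ has a lower semicontinuous density, the map can be chosen exact.

In particular, for every autocorrelation sequence $c$ there is a unimodal map with density $\rho$ and $c_f(n)=\eta\,c(n)$ for all $n\ge1$. The factor does not depend on $c$. The semicontinuity condition covers every spectrum that is continuous almost everywhere, since such a spectrum agrees almost everywhere with its lower envelope. Band-limited spectra and integrable power-law singularities are examples.

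### (b) Arbitrary spectra

Let $S\ge0$ be any lower semicontinuous power spectrum, and take $\eta=\eta(\rho,0)$. Approximate $S$ from below by a continuous function, and approximate that function uniformly from below. This gives an even trigonometric polynomial $Q\le S$ with $\langle S-Q\rangle\le\eta$. The function
$$\tilde S=1-\langle S-Q\rangle+(S-Q)$$
is lower semicontinuous, has average one, and is at least $1-\eta$. Its Fourier coefficients agree with those of $S$ beyond the degree of $Q$. Applying Theorem 1 to $\tilde S$ gives the following.

> **Theorem 2.** Let $\rho$ be as in Theorem 1, and let $c$ be any autocorrelation function with a lower semicontinuous power spectrum. There is an exact, expanding unimodal map $f$ with invariant density $\rho$ such that $c_f(n)=c(n)$ for all sufficiently large $n$.

### (c) Maps with smooth branches

We now take $W=0$ and choose the $a_k$ from Yule-Walker equations, as is done for additive binary chains [15]. Let $c$ be an even real sequence with $c(0)=1$ such that
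$$\sum_{n\ge1}|c(n)-\lambda^n|<\eta_1:=\frac{\delta(1-\lambda^2)}{30},\qquad\sum_{n\ge1}n|c(n)|<\infty. \tag{22}$$
Choose $t\in(0,1]$ so small that the first inequality survives the insertion of the submultiplicative weights $1+t|n|$. In the corresponding weighted $\ell^1$ space we solve
$$\sum_{k\ge2}c(n-k)\,a_k=c(n)-\lambda c(n-1),\qquad n\ge2. \tag{23}$$

The matrix $(\lambda^{|n-k|})_{n,k\ge2}$ has a tridiagonal inverse. Multiplied by $1-\lambda^2$, that inverse has diagonal $(1,1+\lambda^2,1+\lambda^2,\dots)$ and off-diagonal entries $-\lambda$. The norm of the inverse is thus at most $5/(1-\lambda^2)$.

The matrix in (23) differs from $(\lambda^{|n-k|})$ by at most $2\eta_1$ in norm. By the Neumann series it has an inverse of norm at most $10/(1-\lambda^2)$. The right side of (23) has norm at most $3\eta_1$. So there is a solution with $\sum(1+tk)|a_k|\le\delta$.

Use these coefficients and $\tau=\sigma^2(c(1)-\lambda)$ in Section III. Multiplying (15) by $X_0$ shows that $c_f$ satisfies (23) in place of $c$. By (16), $c_f(1)=c(1)$. The difference $c_f-c$ is bounded and even, and it vanishes at $0$ and $\pm1$. Therefore
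$$\sup|c_f-c|\le(|\lambda|+\delta)\sup|c_f-c|,$$
which forces $c_f=c$. With Sections IV(b) and IV(c) we obtain the following.

> **Theorem 3.** Let $\rho$ and $\lambda$ be as in Theorem 1. Every sequence obeying (22) is, at all lags, the autocorrelation of an exact, expanding unimodal map $f$ with invariant density $\rho$, for which both branches of $\mu\circ f\circ\mu^{-1}$ are $C^1$.

Any real sequence with $\sum n|c(n)|<\infty$ obeys (22) with $\lambda=0$ once finitely many terms are replaced by zero. It is therefore matched from some lag on by such a map.

### (d) Limits of the results

*The exceptional lags in Theorem 2 are necessary, for every density.* Suppose that unimodal maps $f_k$ with density $\rho$ had $c_{f_k}(1)\to\cos1$ and $c_{f_k}(2)\to\cos2$. For $Y_j=f_k^j(x)-m$, with $x$ distributed according to $\rho$, expanding the square gives
$$\mathbb E\,(Y_2-2Y_1\cos1+Y_0)^2\to0 .$$
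Any weak limit of the laws of $(Y_0,Y_1)$ is then invariant under $(x,y)\mapsto(y,2y\cos1-x)$. This linear map is conjugate to an irrational rotation. The limit law is not concentrated at the origin, so its support contains an ellipse.

On the lower arc of the ellipse there are three points with $x_1<x_2<x_3$ and $y_2<\min(y_1,y_3)$. For some large $k$, the graph of $f_k$ would contain three points in the same relative position. This contradicts unimodality.

Hence for $t<1$ close to $1$, no unimodal map with density $\rho$ has autocorrelation $t^{|n|}\cos n$, although its spectrum is positive and analytic. For the same reason, $\eta$ in Theorem 1 cannot be taken arbitrarily close to one.

*Semicontinuity cannot be omitted from Theorem 2.* Let $S$ be proportional to the indicator of a symmetric, closed, nowhere dense set of positive measure. A map matching its correlations at large lags would have spectrum $S+Q$, where $Q$ is a trigonometric polynomial of mean zero. Positivity gives $Q\ge0$ on a dense set, so $Q=0$.

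The spectrum then vanishes on an interval. By the Kolmogorov-Szegő formula, the linear prediction error $\sigma^2\exp\langle\ln S\rangle$ is zero. So $\varphi$ lies in the closed span of the $\varphi\circ T^k$, $k\ge1$. As $\varphi$ is injective, $T$ is invertible almost everywhere and cannot be exact.

### (e) The beta densities

Let $\rho(x)\propto x^\alpha(1-x)^\beta$ with $\alpha,\beta>-1$. Then $(x-m)\rho(x)$ is a constant multiple of the derivative of $x^{\alpha+1}(1-x)^{\beta+1}$. For $\lambda=0$, eq. (3) therefore pairs the preimages by
$$x_L^{\alpha+1}(1-x_L)^{\beta+1}=x_R^{\alpha+1}(1-x_R)^{\beta+1}.$$
This is the rule defining the special asymmetric beta map of ref. [1], with both exponents raised by one. The resulting map has $c_f(n)=0$ for all $n\ge1$.

For any $s>0$,
$$(1+|n|)^{-s}=\frac1{\Gamma(s)}\int_0^\infty e^{-v|n|}\,e^{-v}v^{s-1}\,dv .$$
The spectrum of this sequence is thus a mixture of the kernels $P_t$, and it is lower semicontinuous by Fatou's lemma. Multiplying the sequence by $\cos n\xi_0$ preserves this property.

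By Theorem 1, for every $\alpha,\beta>-1$, every $s>0$ and every $\xi_0$, there is an exact unimodal map with the beta density and
$$c_f(n)=\eta\,\frac{\cos n\xi_0}{(1+n)^s}\qquad\text{for all }n\ge1.$$
Here $\eta$ depends only on $\alpha$ and $\beta$. By Theorem 2, the factor $\eta$ can be removed from some lag on.

The beta maps of ref. [1] show exponential decay for $\alpha>\beta$, and for $\alpha<\beta$ a power law tied to the singularity of the density. That alternative is a property of the functions $h_f$ chosen there. The density itself puts no restriction on the decay exponent.

## VI. Conclusions

The freedom left in the unimodal solution of the IFPP is large enough to prescribe infinitely many correlation values without error. For every density it reproduces all but finitely many lags of any autocorrelation with a lower semicontinuous spectrum. It reproduces all lags when the spectrum has a sufficiently high white background, or an admissible Lorentzian one.

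Three questions remain open. The constant $\eta$ given by our proof is small, and we have not determined its best value or the full set of autocorrelations of unimodal maps. The maps come from a fixed point theorem, and we have not proved convergence of an algorithm that computes them. Finally, we do not know whether the maps with slowly decaying correlations can always be chosen with $C^1$ branches.

## References

[1] D. Pingel, P. Schmelcher and F. K. Diakonos, *General theory and examples of the inverse Frobenius-Perron problem*, arXiv:chao-dyn/9801028; Chaos **9**, 357 (1999).

[2] C. Fox, L.-J. Hsiao and J. E. Lee, *Solutions of the multivariate inverse Frobenius-Perron problem*, arXiv:2106.00177.

[3] A. M. McDonald, M. A. van Wyk and G. Chen, *The inverse Frobenius-Perron problem: a survey of solutions to the original problem formulation*, AIMS Mathematics **6**(10) (2021).

[4] S. Grossmann and S. Thomae, Z. Naturforsch. **32a**, 1353 (1977).

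[5] A. Baranovsky and D. Daems, Int. J. Bifurcation Chaos **5**, 1585 (1995).

[6] A. M. McDonald and M. A. van Wyk, *Solution of the inverse Frobenius-Perron problem for semi-Markov chaotic maps via recursive Markov state disaggregation*, Proc. EUSIPCO (2017); *A novel approach to solving the generalized inverse Frobenius-Perron problem* (2020).

[7] F. K. Diakonos, D. Pingel and P. Schmelcher, *A stochastic approach to the construction of one-dimensional chaotic maps with prescribed statistical properties*, arXiv:chao-dyn/9910020.

[8] J. Slipantschuk, O. F. Bandtlow and W. Just, *Analytic expanding circle maps with explicit spectra*, arXiv:1306.0445.

[9] I. Pinelis, *Optimal two-value zero-mean disintegration of zero-mean random variables*, arXiv:0803.2068.

[10] B. Cheng and H. Tong, Adv. Appl. Probab. **24**, 219 (1992).

[11] S. E. Spear and S. Srivastava, Rev. Econ. Stud. **54**, 599 (1987).

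[12] X. Bressaud, R. Fernández and A. Galves, Electron. J. Probab. **4**, paper 3 (1999).

[13] W. K. Hayman and T. J. Lyons, J. London Math. Soc. **42**, 292 (1990).

[14] A. Brissaud and U. Frisch, J. Math. Phys. **15**, 524 (1974).

[15] S. S. Melnyk, O. V. Usatenko and V. A. Yampol'skii, Physica A **361**, 405 (2006).
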